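\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\lcm}{\mathrm{lcm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\begin{document}

\title{On quadratic generalized robust toric ideals of graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A toric ideal is generalized robust when its universal Gr\"obner basis is the union of its minimal binomial generating sets. Garc\'ia-Marco and Tatakis classified the graphs whose toric ideal is generalized robust and generated by quadrics. We give a short proof of their theorem. Two forbidden subgraphs force the edges to split into copies of $K_2$, $K_{2,\ell}$ and $K_4$, and one dimension count determines how these copies are assembled. The same count proves the converse. We also give direct proofs of their results on numerical semigroups.
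\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ and a set $A=\{\mathbf a_1,\ldots,\mathbf a_m\}$ of nonzero vectors of $\N^n$. The \emph{$A$-degree} of a monomial $\x^{\mathbf u}\in\K[x_1,\ldots,x_m]$ is $\sum u_i\mathbf a_i$, and the differences of monomials of equal $A$-degree generate the \emph{toric ideal} $I_A$. Binomials are always taken up to sign. The union of the reduced Gr\"obner bases of $I_A$ is its \emph{universal Gr\"obner basis} $\mU_A$, and the union of its minimal binomial generating sets is its \emph{universal Markov basis} $\mM_A$. The ideal is \emph{robust} if $\mU_A$ generates it minimally, and \emph{generalized robust} if $\mU_A=\mM_A$. The toric ideal $I_G$ of a graph $G$ is obtained by taking for $A$ the incidence vectors of the edges.

Robust ideals were introduced by Boocher and Robeva \cite{BR}, who showed that the quadratic toric ones are essentially determinantal. The case of graphs was studied in \cite{B+}, and generalized robustness is due to Tatakis \cite{Ta}. The main theorem of Garc\'ia-Marco and Tatakis \cite[Theorem 1.1]{GT} is the equivalence of (a) and (c) below. We pass through the additional condition (b). A \emph{hexagon} is a cycle of length six, and a \emph{bowtie} is a union of two triangles with exactly one common vertex. The graphs in (c) are defined in Section \ref{sec:prelim}.

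\begin{thm}\label{main}
For a finite connected simple graph $G$, the following are equivalent.
\begin{itemize}
\item[(a)] $I_G$ is generalized robust and generated by quadrics.
\item[(b)] $I_G$ is generated by quadrics, and no subgraph of $G$ is a hexagon or a bowtie.
\item[(c)] Each bipartite block of $G$ is a cut edge or a $K_{2,\ell}$, and $G$ has at most one non bipartite block, which is a $K_4$, a $K_{2,\ell}\cup\{e\}$, a double-$K_{2,(r,s)}$ or a necklace-$K_{2,\ell}$.
\end{itemize}
\end{thm}

The robust case \cite[Theorem 1.2]{GT} comes with it.

\begin{thm}\label{robust}
For a finite connected simple graph $G$, the ideal $I_G$ is robust and generated by quadrics if and only if {\rm (c)} holds and no block of $G$ is a $K_4$.
\end{thm}

The proof of Theorem \ref{main} in \cite{GT} is the only earlier one we know; the later papers \cite{GGOT,GMT} develop the subject in other directions. It uses the Ohsugi--Hibi criterion for quadratic generation \cite{OH}, the descriptions of primitive and minimal walks in \cite{RTT}, and Tatakis' characterization of generalized robust graphs \cite{Ta}. It treats bipartite graphs first, and then analyses a non bipartite block through several nested cases.

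We need none of these results, and we treat all graphs at once. Under (b), the edges of $G$ split into copies of $K_2$, $K_{2,\ell}$ and $K_4$. Comparing dimensions gives
\[ b+q+c=1, \]
where $b$ records whether $G$ is bipartite, $q$ counts the copies of $K_4$, and $c$ counts the independent cycles along which the copies are glued. The three solutions of this equation are the bipartite case, the case of a $K_4$ block and the case of a necklace. Apart from basic facts on blocks and Gr\"obner bases, the only input is the textbook Proposition \ref{standard}.

Some of the ingredients have precedents. Maximal subgraphs $K_{2,\ell}$ and comparisons of heights already appear in \cite{GT}, where they settle individual cases. Grouping the $4$-cycles of a hexagon-free graph is an idea from extremal graph theory, see \cite{FNV}. Lemma \ref{pieces} is also close in spirit to Murty's classification of binary matroids with circuits of a single size \cite{Mu}.

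Section \ref{sec:bases} contains the algebra, and Section \ref{sec:graphs} proves Theorems \ref{main} and \ref{robust}. Section \ref{sec:semigroups}, which is independent of Section \ref{sec:graphs}, reproves the results of \cite{GT} on numerical semigroups. We close with a remark and a question.

\section{Remarks on toric bases}\label{sec:bases}

Put $\m=\langle x_1,\ldots,x_m\rangle$ and $L_A=\{\mathbf z\in\Q^m \mid \sum z_i\mathbf a_i=0\}$. A nonzero integer vector $\mathbf z\in L_A$, with positive and negative parts $\mathbf z^+$ and $\mathbf z^-$, gives the binomial $f_{\mathbf z}=\x^{\mathbf z^+}-\x^{\mathbf z^-}\in I_A$. It is a \emph{circuit} if $\mathbf z$ has coprime entries and its support is minimal among those of the nonzero vectors of $L_A$. It is \emph{primitive} if no other binomial of $I_A$ has its two terms dividing $\x^{\mathbf z^+}$ and $\x^{\mathbf z^-}$ respectively. We write $\mC_A$ for the set of circuits and $Gr_A$ for the set of primitive binomials.

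\begin{prop}\label{standard}
\begin{itemize}
\item[(i)] $\mC_A\subseteq\mU_A\subseteq Gr_A$.
\item[(ii)] A binomial of $I_A$ belongs to $\mM_A$ if and only if it is not in $\m I_A$.
\item[(iii)] If binomials $f_{\mathbf z_1},\ldots,f_{\mathbf z_r}$ generate $I_A$, then $\mathbf z_1,\ldots,\mathbf z_r$ span $L_A$.
\end{itemize}
\end{prop}

Part (i) is \cite[Proposition 4.11]{St}, and (ii) is the graded Nakayama lemma. For (iii), a weight vector orthogonal to all the $\mathbf z_i$ makes $I_A$ homogeneous. Since $I_A$ contains no monomial, every $f_{\mathbf z}$ is then homogeneous, so the weight vector is orthogonal to $L_A$.

The next lemma provides all the generalized robust ideals of this paper.

\begin{lem}\label{differences}
Let $W_1,\ldots,W_k$ partition a set of nonzero vectors of $\Z^m$ with pairwise disjoint supports. Suppose that the group $L_A\cap\Z^m$ is generated by the differences $\mathbf w-\mathbf w'$ of distinct vectors from a common $W_s$, and let $F$ be the set of the corresponding binomials $f_{\mathbf w-\mathbf w'}$. Then $\mC_A=\mU_A=Gr_A=F$. If the elements of $F$ are homogeneous of one degree for some positive grading, then also $\mM_A=F$.
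\end{lem}

\begin{proof}
A nonzero $\mathbf z\in L_A\cap\Z^m$ is uniquely of the form $\sum t_{\mathbf w}\mathbf w$, with integer coefficients adding up to zero on each $W_s$. So some $W_s$ contains $\mathbf w,\mathbf w'$ with $t_{\mathbf w}>0>t_{\mathbf w'}$. As the supports are disjoint, the terms of $f_{\mathbf w-\mathbf w'}$ divide those of $f_{\mathbf z}$. This gives $Gr_A\subseteq F$. It also shows that the differences have minimal support, because none of their supports properly contains another. Their entries are coprime because the $t_{\mathbf w}$ are always integers. Thus $F\subseteq\mC_A$, and Proposition \ref{standard}(i) gives the first claim.

In particular $F$ generates $I_A$. If $F$ lies in one degree, then $\mM_A$ is the set of binomials of $I_A$ of that degree, by Proposition \ref{standard}(ii). These are primitive, since $I_A$ is zero in lower degrees. Hence $F\subseteq\mM_A\subseteq Gr_A=F$.
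\end{proof}

\section{Quadratic robust and generalized robust toric ideals of graphs}\label{sec:graphs}

\subsection{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, with at least one edge, and subgraphs need not be induced. We count $K_2$ as biconnected. The quadratic binomials of $I_G$ are the differences of the two perfect matchings of a $4$-cycle.

For a connected subgraph $H$ of $G$, let $L_H\subseteq\Q^{E(G)}$ be the space of linear relations among the incidence vectors of the edges of $H$. Set $b(H)=1$ if $H$ is bipartite and $b(H)=0$ otherwise. The functions $y:V(H)\to\Q$ with $y_u+y_v=0$ on each edge $\{u,v\}$ form a space of dimension $b(H)$. So the incidence matrix of $H$ has rank $|V(H)|-b(H)$, and
\begin{equation}\label{dim}
\dim L_H=|E(H)|-|V(H)|+b(H).
\end{equation}

\begin{defn}
A \emph{bead} is a $K_2$ or a $K_{2,\ell}$ with $\ell\ge2$. A \emph{piece} is a bead or a $K_4$. A \emph{ring} is a union of $t\ge2$ edge disjoint beads $B_i$, $i\in\Z/t\Z$, with distinct vertices $v_i\in V(B_{i-1})\cap V(B_i)$, such that the beads have no other overlaps. A \emph{necklace} is a non bipartite ring.
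\end{defn}

Splitting $v_1$ into two vertices opens a ring into a bipartite chain of beads. The ring is non bipartite exactly when the two copies of $v_1$ are at odd distance. So necklaces are precisely the necklace-$K_{2,\ell}$ graphs of \cite[Definition 3.11]{GT}.

Two other families in Theorem \ref{main}(c) are special necklaces. The graph $K_{2,\ell}\cup\{e\}$ has an added edge $e$ between two vertices on the same side of $K_{2,\ell}$; it is a necklace with beads $K_{2,\ell}$ and $e$. A double-$K_{2,(r,s)}$ is obtained from $K_{2,r}\cup\{e\}$ by gluing a $K_{2,s}$ along $e$; it is a necklace with beads $K_{2,r}$ and $K_{2,s}$. Therefore (c) says:
\begin{itemize}
\item[(c$'$)] \emph{All blocks of $G$ are beads, except for at most one, which is a $K_4$ or a necklace.}
\end{itemize}

Let $\mP$ be a \emph{decomposition} of a connected graph $G$, that is, a family of biconnected subgraphs whose edge sets partition $E(G)$. Let $\Gamma(\mP)$ be the bipartite graph on $V(G)\sqcup\mP$ in which $v$ is joined to $H$ when $v\in V(H)$. It is connected, so its number of independent cycles (edges minus vertices plus one) is
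\begin{equation}\label{cyclomatic}
c(\mP)=\sum_{H\in\mP}\bigl(|V(H)|-1\bigr)-\bigl(|V(G)|-1\bigr)\ \ge 0.
\end{equation}
We use two observations.
\begin{itemize}
\item[(B1)] \emph{$c(\mP)=0$ if and only if $\mP$ is the set of blocks of $G$.} For the blocks, $\Gamma(\mP)$ is the usual block tree with leaves added. Conversely, if $\Gamma(\mP)$ is a tree, then any two members of $\mP$ are separated by a vertex, so they lie in different blocks.
\item[(B2)] \emph{A ring $N$ is biconnected, and replacing it by its beads in a decomposition increases $c$ by one.} Indeed, deleting a vertex leaves each bead connected and removes at most one $v_i$. The second assertion follows from \eqref{cyclomatic}, since $\sum_i(|V(B_i)|-1)=|V(N)|$.
\end{itemize}

\subsection{Quadratic generalized robust graphs}

The first lemma finds the pieces, and the second one counts.

\begin{lem}\label{pieces}
If $G$ contains no hexagon and no bowtie, then it has a decomposition into pieces such that every $4$-cycle lies in one piece.
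\end{lem}

\begin{proof}
For an edge $e=\{u,v\}$, let $H(e)$ be the union of $e$ and all the $4$-cycles through $e$. These cycles correspond to the pairs $(x,y)$ for which $u,x,y,v$ is a path.

Take two pairs with $x\ne x'$ and $y\ne y'$. If $x\neq y'$ and $y\neq x'$, then $(u,x,y,v,y',x',u)$ is a hexagon. If $x=y'$ and $y\ne x'$, then the triangles $ux'x$ and $vyx$ form a bowtie, and the case $y=x'$, $x\ne y'$ is symmetric. Hence \emph{any two pairs agree in a coordinate or are reverses of each other.}

If both $(x,y)$ and $(y,x)$ occur, a third pair would agree in a coordinate with each of them, so it would be $(x,x)$ or $(y,y)$. This is impossible, and $H(e)$ is a $K_4$. Otherwise any two pairs agree in a coordinate, and so all of them agree in the same coordinate. If there are no pairs, $H(e)$ is a $K_2$. If they are, say, $(x,y_1),\ldots,(x,y_r)$, then $H(e)$ is the complete bipartite graph with sides $\{v,x\}$ and $\{u,y_1,\ldots,y_r\}$.

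So $H(e)$ is a piece, and in a piece any two distinct edges lie on a common $4$-cycle. It follows that ``being equal or lying on a common $4$-cycle'' is a transitive relation on $E(G)$. Its classes are the edge sets of the $H(e)$.
\end{proof}

\begin{lem}\label{count}
Let $\mP$ be a decomposition of a connected graph $G$ into pieces, $q$ of which are copies of $K_4$. Then
\[ L_G=\bigoplus_{H\in\mP}L_H \quad\Longleftrightarrow\quad b(G)+q+c(\mP)=1. \]
\end{lem}

\begin{proof}
The $L_H$ are subspaces of $L_G$ supported on disjoint sets of edges, so their sum is direct. By \eqref{dim} and \eqref{cyclomatic}, its codimension in $L_G$ is
\[ b(G)-|V(G)|+\sum_{H\in\mP}\bigl(|V(H)|-1\bigr)+q=b(G)+q+c(\mP)-1. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) $\Rightarrow$ (b). The set $\mU_G=\mM_G$ consists of quadrics, so all circuits are quadrics by Proposition \ref{standard}(i). A hexagon or a bowtie $H$ in $G$ has $\dim L_H=1$ by \eqref{dim}, so it would contain the support of a circuit. But $H$ has no $4$-cycle.

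(b) $\Rightarrow$ (c$'$). Take $\mP$ from Lemma \ref{pieces}. By Proposition \ref{standard}(iii), the space $L_G$ is spanned by vectors supported on $4$-cycles, and each of these lies in some $L_H$ with $H\in\mP$. So $b(G)+q+c(\mP)=1$ by Lemma \ref{count}.

If $c(\mP)=0$, the pieces are the blocks by (B1), and $q\le1$. If $c(\mP)=1$, then $G$ is not bipartite and all pieces are beads. The graph $\Gamma(\mP)$ has a unique cycle, and the beads on it form a ring $N$, since any further overlap between them would give a second cycle. By (B2) and (B1), the blocks of $G$ are $N$ and the remaining beads. As $G$ is not bipartite, $N$ is a necklace.

(c$'$) $\Rightarrow$ (a). Let $\mP$ be the set of blocks, with the necklace, if there is one, replaced by its beads. By (B1) and (B2), the triple $(b(G),q,c(\mP))$ is $(1,0,0)$, $(0,1,0)$ or $(0,0,1)$. So $L_G=\bigoplus_{H\in\mP} L_H$ by Lemma \ref{count}.

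We have $L_H=0$ when $H=K_2$. For the other pieces, identify edges with unit vectors and define a set $W_H$ as follows.
\begin{itemize}
\item If $H=K_{2,\ell}$ has sides $\{u,v\}$ and $\{y_1,\ldots,y_\ell\}$, then $W_H$ consists of the $\ell$ vectors $uy_i-vy_i$.
\item If $H=K_4$, then $W_H$ consists of the three sums of two opposite edges.
\end{itemize}
The differences of elements of $W_H$ lie in $L_H$, and they span it because $\dim L_H=|W_H|-1$ by \eqref{dim}. All the vectors in the sets $W_H$ have disjoint supports and nonzero entries $\pm1$, so these differences generate the group of integer vectors of $L_G$. Their binomials are quadrics. By Lemma \ref{differences}, $\mU_G=\mM_G$ is the set of these quadrics.
\end{proof}

\subsection{Quadratic robust graphs}

\begin{proof}[Proof of Theorem \ref{robust}]
If $I_G$ is robust and generated by quadrics, then $\mU_G$ consists of quadrics, and (b) follows as above. So in both directions we may assume that the conditions of Theorem \ref{main} hold. Then $I_G$ is robust exactly when the quadrics just found are linearly independent. Different pieces involve different variables. A $K_{2,\ell}$ contributes the $2\times2$ minors of a generic $2\times\ell$ matrix, no two of which share a monomial. A $K_4$ contributes the pairwise differences of three monomials, which are linearly dependent.
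\end{proof}

\section{Generalized robust ideals and numerical semigroups}\label{sec:semigroups}

Let $\mS$ be a numerical semigroup with minimal generating set $A=\{a_1,\ldots,a_m\}$, where $m\ge2$, and let $I=I_A$. In this section, degree means $A$-degree.

\subsection{Complete intersection initial ideals}

Set $\delta_i=\gcd(a_i,\ldots,a_m)$, and $\beta_i=\delta_{i+1}/\delta_i$ for $i<m$. Then $\prod\beta_i=a_m$, and $\delta_{i+1}$ divides $na_i$ if and only if $\beta_i$ divides $n$. The semigroup is \emph{free} if its generators can be numbered so that $\beta_ia_i\in\langle a_{i+1},\ldots,a_m\rangle$ for all $i<m$.

The following is \cite[Theorem 4.7]{GT}. As there, we put the Gr\"obner basis in triangular form. The final count is the classical one for the Ap\'ery set of a free semigroup, see \cite{RG}.

\begin{thm}
$\mS$ is free if and only if $I$ has a Gr\"obner basis with $m-1$ elements.
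\end{thm}

\begin{proof}
For any term order, each element of $\mS$ is the degree of exactly one standard monomial.

$(\Longrightarrow)$ The initial ideal for the lexicographic order with $x_1\succ\cdots\succ x_m$ contains $J=\langle x_1^{\beta_1},\ldots,x_{m-1}^{\beta_{m-1}}\rangle$. If two monomials of equal degree first differ in the exponent of $x_i$, then $i<m$ and $\beta_i$ divides the difference of those exponents. So the monomials outside $J$ have distinct degrees, and $J$ is the whole initial ideal.

$(\Longleftarrow)$ Since $x_i^{a_j}-x_j^{a_i}\in I$, the initial ideal contains powers of at least $m-1$ variables. After renumbering, the reduced Gr\"obner basis therefore consists of binomials $x_i^{b_i}-M_i$, $i<m$, with leading terms $x_i^{b_i}$.

Let $T\subseteq\{1,\ldots,m-1\}$ and $t\in T$. Division by this basis turns $x_t^{a_m}$ into the standard monomial $x_m^{a_t}$. The first step after which no variable indexed by $T$ remains uses some $i\in T$ for which $M_i$ involves none of these variables. Start with $T=\{1,\ldots,m-1\}$, give such an $i$ the last label, remove it from $T$, and repeat. In the new numbering, $M_i\in\K[x_{i+1},\ldots,x_m]$ for all $i$. Hence $b_ia_i\in\langle a_{i+1},\ldots,a_m\rangle$, and so $b_i\ge\beta_i$.

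Multiplication by $x_m$ preserves standard monomials. Thus the $\prod b_i$ standard monomials not divisible by $x_m$ have distinct degrees modulo $a_m$. So $\prod b_i\le a_m=\prod\beta_i$, which forces $b_i=\beta_i$ for all $i$.
\end{proof}

\subsection{Robust and generalized robust semigroups}

Put $\lambda_{ij}=\lcm(a_i,a_j)$, and write $X_i(d)=x_i^{d/a_i}$ when $a_i$ divides $d$. The circuits of $I$ are the binomials $c_{ij}=X_i(\lambda_{ij})-X_j(\lambda_{ij})$ with $i\ne j$. The semigroup has a \emph{unique Betti element} if $I$ is generated in a single degree. These semigroups were described in \cite{GOR}, and the new part of the next statement in \cite[Theorem 4.12 and Corollary 4.17]{GT} concerns robustness. Choosing the smallest $\lambda_{ij}$ lets us avoid critical binomials and the theory of three-generated semigroups.

\begin{thm}
The following are equivalent:
\begin{itemize}
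\item[(a)] $I$ is generalized robust;
\item[(b)] all the $\lambda_{ij}$ with $i\ne j$ are equal;
\item[(c)] $\mS$ has a unique Betti element.
\end{itemize}
Moreover, $I$ is robust if and only if $m=2$.
\end{thm}

\begin{proof}
Number the generators so that $\lambda=\lambda_{12}$ is the smallest of the $\lambda_{ij}$, and put $P=X_1(\lambda)$ and $Q=X_2(\lambda)$. Two monomials of equal degree that share a variable are congruent modulo $\m I$.

{\it Claim: if $\mC_A\subseteq\mM_A$, then $\lambda_{1k}=\lambda_{2k}$ for all $k\ge3$.} Suppose, say, that $\lambda_{1k}<\lambda_{2k}$. Then, modulo $\m I$,
\[ X_k(\lambda_{2k})\equiv X_k(\lambda_{2k}-\lambda_{1k})\,X_1(\lambda_{1k}-\lambda)\,Q\equiv X_2(\lambda_{2k}). \]
So $c_{2k}\notin\mM_A$, which proves the claim.

(a) $\Rightarrow$ (b). Let $k\ge3$. By the claim, $\lambda_{1k}=\lambda_{2k}=n\lambda$ for an integer $n\geq1$. If $n\ge2$, then $P^{n-1}Q-X_k(n\lambda)$ is congruent to $c_{1k}$ modulo $\m I$, so it lies in $\mM_A=\mU_A$. But every initial ideal contains $P$ or $Q$, so their proper multiple $P^{n-1}Q$ cannot be a term in a reduced Gr\"obner basis. Hence $n=1$. Thus every $a_k$ divides $\lambda$, and (b) follows from the minimality of $\lambda$.

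(b) $\Rightarrow$ (a) and (c). The integers $d_i=\lambda/a_i$ are pairwise coprime, since $\lambda_{ij}=\lambda/\gcd(d_i,d_j)$. An integer vector of $L_A$ satisfies $\sum z_i/d_i=0$, so each $d_i$ divides $z_i$. Lemma \ref{differences} therefore applies to the single set $W=\{d_1\mathbf e_1,\ldots,d_m\mathbf e_m\}$, and all the resulting binomials have degree $\lambda$.

(c) $\Rightarrow$ (b). Suppose that $I$ is generated by binomials of degree $d$. A term of some generator divides $X_i(\lambda_{ij})$, so $a_i\mid d$ and $d\le\lambda_{ij}$ for all $i\ne j$. Hence $\lambda_{ij}=d$.

Finally, if $m=2$, then $\mU_A=\{c_{12}\}$ and $I$ is robust. If $I$ is robust and $m\ge3$, the claim applies and $c_{13}-c_{23}=P^n-Q^n$ for some $n$. This is a multiple of $c_{12}$, so $\mU_A$ is not a minimal generating set, a contradiction.
\end{proof}

\section{Conclusions and open questions}

Theorem \ref{main}(b) shows that, once $I_G$ is known to be quadratic, generalized robustness is decided by two subgraphs with six edges each.

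\begin{rem}{\rm
The proof in \cite{GT} uses its Lemma 3.14(b), according to which the graphs of Theorem \ref{main} have no two edge disjoint odd cycles. As stated in the arXiv version, this is too strong: the double-$K_{2,(2,2)}$ is an edge disjoint union of a triangle and a pentagon. What holds is that any two odd cycles share at least two vertices, since otherwise they would, together with a connecting path, support a circuit that is not a quadric. Our proof uses neither statement, and the theorem is unaffected.}
\end{rem}

Lemma \ref{count} relies only on formula \eqref{dim}, and the same count applies to other kinds of pieces. It is Lemma \ref{pieces} that is specific to degree two.

\begin{quest}{\rm
Is there an analogue of Lemma \ref{pieces} for graphs whose toric ideal is generalized robust and generated in a single degree $d\ge3$?}
\end{quest}

\end{document}
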